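\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}

\title{Semidirect products and quotients of Galois-theoretical Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-dimensional Hopf algebra is called Galois-theoretical if it acts inner faithfully on a field. Etingof and Walton asked whether this property passes to semidirect products by finite groups and to Hopf quotients, in particular to quotients by a central grouplike element. We answer all parts of their question. For a Hopf algebra generated by grouplike and skew-primitive elements, we identify actions on fields with rational points of twisted forms of an affine variety. This leads to a Galois-theoretical Hopf algebra of dimension $512$ whose semidirect product with $\mathbb{Z}/2$ is not Galois-theoretical. We also construct a Galois-theoretical Hopf algebra of dimension $48$ with a quotient that is not Galois-theoretical. For central grouplike elements the answer is positive, and the quotient acts inner faithfully on the fixed field.
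\end{abstract}

\section{Introduction}

Every finite group acts faithfully on some field. For Hopf algebras the situation is much more restrictive. Etingof and Walton proved in \cite{EW0} that a semisimple Hopf algebra acting inner faithfully on a commutative domain is a group algebra. They then studied the non-semisimple case in \cite{EW1,EW2}, and actions on central division algebras were considered in \cite{CE,EN}.

Let $k$ be an algebraically closed field of characteristic $0$. All fields below contain $k$, and all actions are $k$-linear. An action of a Hopf algebra $H$ on an algebra is \emph{inner faithful} if no non-zero Hopf ideal of $H$ acts by zero. Following \cite{EW1}, a finite-dimensional Hopf algebra is \emph{Galois-theoretical} if it acts inner faithfully on a field. Taft algebras and $u_q(\mathfrak{sl}_2)$ are examples.

By \cite[Proposition 3.4]{EW1}, this class is closed under passing to Hopf subalgebras, under tensor products, and under the wreath products $S_n\ltimes H^{\otimes n}$. (We use the numbering of the arXiv versions of \cite{EW1,EW2}.) It is not closed under duals, cocycle deformations or Drinfeld twists. Two other operations were left open in \cite[Question 3.5]{EW1}. For a Galois-theoretical $H$, that question asks the following.
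\begin{itemize}
\item[(a)] If a finite group $\Gamma$ acts on $H$, is $\Gamma\ltimes H$ Galois-theoretical?
\item[(b)] Is every Hopf quotient of $H$ Galois-theoretical? Is this so for $H/(c-1)$, where $c$ is a central grouplike element? If $L$ is an inner faithful $H$-module field, is $L^c$ an inner faithful $H/(c-1)$-module field?
\end{itemize}
Some special cases of (a) were answered positively in \cite{EW1}. To our knowledge, both parts have otherwise remained open. We show that the answer to (a) and to the first question in (b) is no, and that the answer to the other two questions in (b) is yes.

We begin with Hopf algebras generated by grouplike and skew-primitive elements. To such an $H$ we attach an affine variety $Z(H)$. Actions of $H$ on a Galois extension with group $G(H)$ correspond to rational points of the associated twisted form of $Z(H)$. Theorem \ref{thm:criterion} turns this into a criterion for $\Gamma\ltimes H$ to be Galois-theoretical.

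Next we consider a family $H_\mu$, $\mu\in k^*$, of Galois-theoretical Hopf algebras of dimension $512$. Here $Z(H_\mu)$ is a curve, and there are two cases. If $\mu^2\neq1$, the curve has genus one and all semidirect products are Galois-theoretical. If $\mu^2=1$, it breaks into two conics, which are interchanged by an automorphism of $H_\mu$ of order two. This gives the negative answer to (a), see Theorem \ref{thm:a}, and in fact a counterexample for every $\Gamma$ of even order.

We then turn to quotients. Theorem \ref{thm:central} treats central grouplike elements, for arbitrary $H$. In Theorem \ref{thm:b} we construct, for each odd $n\geq3$, a Hopf algebra of dimension $16n$ which acts inner faithfully on $k(y)$ and has a semisimple quotient that is not a group algebra. The last section lists some cases that we do not settle.

\section{Actions on fields and twisted forms}\label{sec:forms}

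For a grouplike element $g$ of a Hopf algebra $H$, put
\[
P_g=\{x\in H:\ \Delta(x)=g\otimes x+x\otimes1\}.
\]
This space contains $1-g$. If $H$ is finite-dimensional, then $P_1=0$. The ideal generated by any set of elements of the spaces $P_g$ is a Hopf ideal. The following two lemmas are standard; compare \cite[Theorem 1.4]{EW2}.

\begin{lem}\label{lem:w}
Let $H$ act on a field $L$, and suppose that $g$ acts non-trivially. Then every $x\in P_g$ acts as $w(1-g)$ for a unique $w\in L$.
\end{lem}

\begin{proof}
Expanding $x(ff')=x(f'f)$ gives $x(f)(f'-gf')=x(f')(f-gf)$. Choose $f'$ with $gf'\neq f'$ and put $w=x(f')/(f'-gf')$.
\end{proof}

\begin{lem}\label{lem:inner}
An action of a pointed Hopf algebra is inner faithful if and only if no non-zero element of any $P_g$ acts by zero. In that case the group of grouplike elements acts faithfully.
\end{lem}

\begin{proof}
A non-zero element of $P_g$ generates a non-zero Hopf ideal. Conversely, a non-zero Hopf ideal contains a non-zero skew-primitive element by \cite[Corollary 5.4.7]{Mo}. After multiplication by a grouplike element, this element lies in some $P_g$. The last assertion follows from $1-g\in P_g$.
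\end{proof}

For the rest of this section, $H$ is finite-dimensional and is generated as an algebra by $G=G(H)$ and the spaces $P_g$. In particular, it is pointed.

Let $\mathcal{O}$ be the commutative algebra generated by symbols $w_x$, where $x\in P_g$ and $g\neq1$, subject to linearity in $x$ on each $P_g$ and to $w_{1-g}=1$. A Hopf automorphism $\gamma$ of $H$ acts on $\mathcal{O}$ by $\gamma(w_x)=w_{\gamma(x)}$. In particular, $G$ acts on $\mathcal{O}$ through conjugation.

Let $\Phi$ be the free algebra on symbols $[g]$, $g\in G$, and $[x]$, $x\in P_g$, $g\neq1$. Besides the surjection $\Phi\to H$, we have a homomorphism
\[
\Phi\longrightarrow\mathcal{O}\rtimes G,\qquad [g]\mapsto g,\quad [x]\mapsto w_x(1-g).
\]

\begin{defn}\label{def:Z}
Let $\mathfrak{a}\subset\mathcal{O}$ be the ideal generated by the coefficients, in the basis $G$, of the images of all elements of $\ker(\Phi\to H)$. We put $Z(H)=\operatorname{Spec}\mathcal{O}/\mathfrak{a}$.
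\end{defn}

The construction is canonical, so every Hopf automorphism of $H$ acts on $Z(H)$.

\begin{prop}\label{prop:forms}
Let $L/F$ be a Galois extension with group $G$. The actions of $H$ on $L$ extending that of $G$ correspond bijectively to the $G$-equivariant homomorphisms $\varphi:\mathcal{O}/\mathfrak{a}\to L$. The element $x\in P_g$ acts as $\varphi(w_x)(1-g)$.
\end{prop}

By Galois descent, these homomorphisms are the $F$-points of the twisted form $(Z(H)\times\operatorname{Spec}L)/G$ of $Z(H)$.

\begin{proof}
Given an action, Lemma \ref{lem:w} attaches an element $\varphi(w_x)\in L$ to each $x\in P_g$. By uniqueness, these elements define a $G$-equivariant homomorphism $\varphi:\mathcal{O}\to L$.

Conversely, any such $\varphi$ gives a homomorphism $\Phi\to L\rtimes G\subset\operatorname{End}_k(L)$. Distinct automorphisms of $L$ are linearly independent over $L$. Hence this homomorphism factors through $H$ if and only if $\varphi(\mathfrak{a})=0$. The module algebra identities then hold for the generators of $H$, and therefore for all of $H$.
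\end{proof}

\begin{defn}
A closed irreducible subvariety $Y\subset Z(H)$ is \emph{admissible} if it is $G$-stable and no function $w_x$ with $0\neq x\in P_g$ vanishes identically on $Y$.
\end{defn}

\begin{thm}\label{thm:criterion}
Let a finite group $\Gamma$ act on $H$ by Hopf automorphisms. Then $\Gamma\ltimes H$ is Galois-theoretical if and only if $Z(H)$ has a $\Gamma$-stable admissible subvariety.
\end{thm}

\begin{proof}
Put $\widetilde G=\Gamma\ltimes G$. Suppose that $\Gamma\ltimes H$ acts inner faithfully on $L$. By Lemma \ref{lem:inner}, $\widetilde G$ acts faithfully, so Proposition \ref{prop:forms} gives a homomorphism $\varphi$. It is $\widetilde G$-equivariant by the uniqueness in Lemma \ref{lem:w}. Its kernel is therefore a $\widetilde G$-stable prime ideal. The corresponding subvariety is admissible by Lemma \ref{lem:inner}.

Conversely, let $Y$ be admissible and $\Gamma$-stable. Let $L=k(Y)(t_\gamma:\gamma\in\widetilde G)$, where $\widetilde G$ permutes the variables $t_\gamma$ by left translation. Then $\widetilde G$ acts faithfully on $L$, and $H$ acts by Proposition \ref{prop:forms}. Since $\gamma(w_x)=w_{\gamma(x)}$, these combine to an action of $\Gamma\ltimes H$.

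As a coalgebra, $\Gamma\ltimes H$ is the direct sum of the subcoalgebras $H\gamma$. So its space $P_g$ is that of $H$ if $g\in G$, and is $k(1-g)$ otherwise. The action is inner faithful by Lemma \ref{lem:inner}.
\end{proof}

\begin{cor}\label{cor:irred}
If $H$ is Galois-theoretical and $Z(H)$ is irreducible, then $\Gamma\ltimes H$ is Galois-theoretical for every $\Gamma$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:criterion} for the trivial group, $Z(H)$ contains an admissible subvariety. Hence $Z(H)_{\mathrm{red}}$ is itself admissible, and it is $\Gamma$-stable.
\end{proof}

\section{A family of Hopf algebras over the dihedral group of order eight}\label{sec:family}

Let $G=\langle s,t\mid s^2=t^2=(st)^4=1\rangle$. The element $z=(st)^2$ is central, and $ts=zst$. Put $e_\pm=(1\pm z)/2$ and
\[
g_1=s,\qquad g_2=t,\qquad g_3=sz,\qquad g_4=tz .
\]
Indices are read modulo $4$, so that $g_ig_jg_i^{-1}=g_{2i-j}$.

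Let $V$ be the Yetter--Drinfeld module over $G$ with basis $x_1,\dots,x_4$, where $x_i$ has degree $g_i$ and $g_i\cdot x_j=-x_{2i-j}$. In the Hopf algebra $T=T(V)\#kG$ we have $x_i\in P_{g_i}$, and $z$ is central. The Nichols algebra of $V$ is well known, see \cite{AG}, and liftings of Nichols algebras of this kind are studied in \cite{ALS}. We verify directly the relations that we need.

As in \cite{AG}, it is convenient to use the basis
\[
a=x_1+x_3,\quad a'=x_1-x_3,\quad b=x_2+x_4,\quad b'=x_2-x_4 .
\]
Conjugation by $s$ fixes $b'$ and changes the signs of $a,a',b$. Conjugation by $t$ fixes $a'$ and changes the signs of $a,b,b'$. Put
\[
c=ab'-b'a,\qquad d=ba'-a'b .
\]
The substitution $x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$, $s\leftrightarrow t$ is a Hopf automorphism of $T$ which interchanges $c$ and $d$. We refer to it as the \emph{symmetry}.

The product $g_ig_j$ is constant along each orbit $\Omega$ of the permutation $(i,j)\mapsto(2i-j,i)$. Denote its value by $g_\Omega$, and put $r_\Omega=\sum_{(i,j)\in\Omega}x_ix_j$. In the formula
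\[
\Delta(x_ix_j)=g_ig_j\otimes x_ix_j+x_ix_j\otimes1+x_ig_j\otimes x_j-x_{2i-j}g_i\otimes x_i ,
\]
the last two terms cancel on summing over $\Omega$. Thus $r_\Omega\in P_{g_\Omega}$.

Fix $\mu\in k^*$. By the preceding remark, the following relations define a Hopf quotient $T_\mu$ of $T$:
\begin{equation}\label{eq:quad}
\begin{gathered}
x_i^2=0,\qquad x_1x_3+x_3x_1=x_2x_4+x_4x_2=-e_-,\\
x_1x_2+x_2x_3+x_3x_4+x_4x_1=\mu(1-st),\\
x_2x_1+x_3x_2+x_4x_3+x_1x_4=\mu(1-ts).
\end{gathered}
\end{equation}
They are preserved by the symmetry. In the new basis they read
\begin{equation}\label{eq:quad2}
\begin{gathered}
a^2=b^2=-e_-,\qquad a'^2=b'^2=e_-,\qquad aa'+a'a=bb'+b'b=0,\\
ab+ba=2\mu(1-st\,e_+),\qquad a'b'-b'a'=-2\mu\,st\,e_- .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:quartic}
In $T_\mu$ we have $c^2-d^2\in P_1$ and $c^2+d^2\in P_z$.
\end{lem}

\begin{proof}
Since $a^2$ and $b'^2$ are central, $c$ anticommutes with $a$ and $b'$. It also anticommutes with $s$ and commutes with $t$. Moreover,
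\[
(at)(st)=z\,as,\qquad (st)(at)=as,\qquad (at)^2=e_- .
\]
We compute $\Delta(c^2)$ in each of the algebras $e_\pm T_\mu\otimes T_\mu$.

In the first, $\Delta(a)=a\otimes1+s\otimes a$ and $\Delta(b')=b'\otimes1+t\otimes b'$. Hence
\[
\Delta(c)=c\otimes1+2at\otimes b'+st\otimes c .
\]
The three summands anticommute pairwise, and the middle one has square zero. So $\Delta(c^2)=c^2\otimes1+1\otimes c^2$.

In the second, $\Delta(a)=a\otimes1+s\otimes a'$ and $\Delta(b')=b'\otimes1+t\otimes b$. Hence
\[
\Delta(c)=c\otimes1+2at\otimes b+st\otimes f,\qquad f=a'b+ba' .
\]
The element $f$ commutes with $b$, because $b^2$ is central. So the summands again anticommute pairwise. Since $f^2=d^2+4a'^2b^2=d^2-4e_-$, we get
\[
\Delta(c^2)=c^2\otimes1-4\otimes e_--1\otimes f^2=c^2\otimes1-1\otimes d^2 .
\]

Altogether, $\Delta(c^2)=c^2\otimes1+e_+\otimes c^2-e_-\otimes d^2$. The symmetry gives the same formula with $c$ and $d$ interchanged. The lemma follows by subtracting and adding the two formulas.
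\end{proof}

\begin{defn}
The Hopf algebra $H_\mu$ is the quotient of $T_\mu$ by the relations $c^2=d^2=4\mu^2e_-$.
\end{defn}

These relations say that $c^2-d^2=0$ and $c^2+d^2=4\mu^2(1-z)$, so they do generate a Hopf ideal.

Let us now compute the equations of Definition \ref{def:Z}. Let $G$ act on $k[w_1,\dots,w_4]$ by $g_i(w_j)=-w_{2i-j}$, and put
\[
u=w_1+w_3,\quad u'=w_1-w_3,\quad v=w_2+w_4,\quad v'=w_2-w_4 .
\]
These transform under $G$ like $a,a',b,b'$. There is a homomorphism $\psi:T\to k[w_1,\dots,w_4]\rtimes G$ which is the identity on $G$ and sends $x_i$ to $w_i(1-g_i)$.

\begin{lem}\label{lem:psi}
We have $\psi(r_\Omega)=\bigl(\sum_{(i,j)\in\Omega}w_iw_j\bigr)(1-g_\Omega)$ and $\psi(c^2)=\psi(d^2)=4u^2v^2e_-$.
\end{lem}

\begin{proof}
The first formula follows by summing
\[
\psi(x_ix_j)=w_iw_j(1-g_j)+w_{2i-j}w_i(g_i-g_ig_j)
\]
over $\Omega$. For the second, the symmetry allows us to consider only $c$.

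In the summand where $z=1$ we have $\psi(a)=u(1-s)$ and $\psi(b')=v'(1-t)$. So $\psi(c)=-2uv'\,t(1-s)$. Its square is zero, since $t$ fixes $uv'$ and $s$ changes its sign.

In the summand where $z=-1$ we have $\psi(a)=u-u's$ and $\psi(b')=v'-vt$. Then
\[
\psi(ab')=uv'-uv\,t-u'v's-u'v\,st,\qquad \psi(b'a)=uv'+uv\,t-u'v's+u'v\,ts .
\]
As $ts=-st$, we get $\psi(c)=-2uv\,t$, whose square is $4u^2v^2$.
\end{proof}

Consequently, the coefficients of the images under $\psi$ of the relations of $H_\mu$ generate the ideal $(4w_1w_3+1,\ 4w_2w_4+1,\ uv-\mu)$. It is the ideal of the $G$-stable curve
\begin{equation}\label{eq:curve}
C_\mu:\qquad u'^2=u^2+1,\qquad v'^2=v^2+1,\qquad uv=\mu .
\end{equation}
On this curve $u\neq0$ and $(uv')^2=u^2+\mu^2$. There are two cases.

\emph{Case I: $\mu^2\neq1$.} The function field is obtained from $k(u)$ by adjoining square roots of $u^2+1$ and $u^2+\mu^2$. The curve is irreducible. By the Riemann--Hurwitz formula it has genus one.

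\emph{Case II: $\mu^2=1$.} Now $(uv')^2=u'^2$. So $C_\mu=C^+\cup C^-$, where $C^\pm$ is given by $uv'=\pm u'$. Each $C^\pm$ is isomorphic to the open subset $u\neq0$ of the conic $u'^2=u^2+1$. Both components are $G$-stable, since $uv'$ and $u'$ are both negated by $s$ and both fixed by $t$.

\begin{thm}\label{thm:family}
For every $\mu\in k^*$, the Hopf algebra $H_\mu$ has dimension $512$ and is Galois-theoretical. Moreover, $Z(H_\mu)=C_\mu$.
\end{thm}

\begin{proof}
1) Filter $H_\mu$ by degree in the $x_i$. In the associated graded algebra, the relations \eqref{eq:quad2} hold with zero right-hand sides, and $c^2=d^2=0$. The subalgebra generated by $a,b'$ is spanned by alternating words. The relation $(ab')^2=-(b'a)^2$ leaves one word of length four and kills all longer ones. So this subalgebra has dimension at most $8$, and so has the one generated by $b,a'$. Each of $a,b'$ commutes up to sign with each of $b,a'$. Hence $\dim H_\mu\leq8\cdot8\cdot|G|=512$.

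2) Let $Y=C_\mu$ in Case I and $Y=C^+$ in Case II, and put $L=k(Y)(t_g:g\in G)$. The group $G$ acts faithfully on $L$. By Lemma \ref{lem:psi}, the operators $w_i(1-g_i)$ make $L$ an $H_\mu$-module field.

Let $\overline H$ be the quotient of $H_\mu$ by the largest Hopf ideal acting by zero. It is pointed, with group $G$. The function $w_i$ is non-zero on $Y$ and satisfies $g_i(w_i)=-w_i$, so it is not constant. Hence the image of $x_i$ in $\overline H$ is not a multiple of $1-g_i$. The $g_i$ are distinct, so $V$ embeds in the infinitesimal braiding of $\overline H$. It follows that the graded Hopf algebra associated with the coradical filtration of $\overline H$ contains $\mathfrak{B}(V)\#kG$, where $\mathfrak{B}(V)$ is the Nichols algebra; see \cite{AS}.

3) In the basis $a,b',b,a'$ the braiding of $V$ is diagonal, with all $q_{ii}=-1$. The product $q_{ij}q_{ji}$ is $-1$ for the pairs $\{a,b'\}$ and $\{b,a'\}$, and is $1$ for the other pairs. A Nichols algebra of Cartan type $A_2$ at $q=-1$ has dimension $8$ \cite{AD}. The dimension of a Nichols algebra of diagonal type is the product of the dimensions for the connected components of its diagram \cite{Gr}. Thus $\dim\mathfrak{B}(V)=64$ and $\dim\overline H\geq512$.

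Comparing with 1), we find that $H_\mu=\overline H$ has dimension $512$, with associated graded Hopf algebra $\mathfrak{B}(V)\#kG$. In particular, $P_{g_i}$ has basis $x_i,\,1-g_i$, and $P_g=k(1-g)$ for all other $g$. So $\mathcal{O}=k[w_1,\dots,w_4]$, and $\mathfrak{a}$ is the ideal computed above.
\end{proof}

\section{Semidirect products}

All relations of $H_\mu$ are even in the $x_i$. Hence $H_\mu$ has a Hopf automorphism $\sigma$ of order two with
\[
\sigma(g)=g\quad(g\in G),\qquad \sigma(x_i)=-x_i .
\]
It acts on $C_\mu$ by changing the signs of $u,u',v,v'$.

\begin{thm}\label{thm:a}
The Hopf algebra $\langle\sigma\rangle\ltimes H_\mu$ is Galois-theoretical if and only if $\mu^2\neq1$. In particular, $H_1$ is Galois-theoretical and $\mathbb{Z}/2\ltimes H_1$ is not.
\end{thm}

\begin{proof}
In Case I, apply Corollary \ref{cor:irred} and Theorem \ref{thm:family}.

In Case II, $\sigma$ fixes $uv'$ and changes the sign of $u'$, so it interchanges $C^+$ and $C^-$. An irreducible $\sigma$-stable subvariety of $C_\mu$ must therefore lie in $C^+\cap C^-$. This intersection is given by $u'=v'=0$ and $u^2=-1$. It consists of two points, which $\sigma$ interchanges. So there is no such subvariety, and Theorem \ref{thm:criterion} applies.
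\end{proof}

\begin{cor}
Every finite group $\Gamma$ of even order acts on some Galois-theoretical Hopf algebra $H$ in such a way that $\Gamma\ltimes H$ is not Galois-theoretical.
\end{cor}

\begin{proof}
Identify $\sigma$ with an involution in $\Gamma$. Let $H$ be the tensor product of copies of $H_1$ indexed by $\Gamma/\langle\sigma\rangle$, with the induced action of $\Gamma$. Then $\Gamma\ltimes H$ contains $\langle\sigma\rangle\ltimes H_1$ as a Hopf subalgebra. The Galois-theoretical property passes to tensor products and to Hopf subalgebras \cite[Proposition 3.4]{EW1}, so the claim follows from Theorem \ref{thm:a}.
\end{proof}

\begin{rem}
In Case I, Proposition \ref{prop:forms} shows that every inner faithful $H_\mu$-module field contains the function field of a curve of genus one. Thus $H_\mu$ is Galois-theoretical, but has no inner faithful action on a field $k(t_1,\dots,t_r)$.
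\end{rem}

\section{Quotients by central grouplike elements}

In this section $H$ is any finite-dimensional Hopf algebra. We use two known facts. First, if $H$ acts inner faithfully on an algebra $L$, then it acts faithfully on some tensor power of $L$; see the lemma in the proof of \cite[Proposition 3.4(f)]{EW1}. Second, a finite-dimensional Hopf algebra is a free module over every Hopf subalgebra \cite{NZ}.

\begin{thm}\label{thm:central}
Let $H$ act inner faithfully on a field $L$, and let $M$ be a group of central grouplike elements of $H$. Then $H/(kM)^+H$ acts inner faithfully on $L^M$. In particular, it is Galois-theoretical.
\end{thm}

\begin{proof}
The group $M$ is abelian and acts faithfully on $L$. So $L=\bigoplus_\chi L_\chi$, where $\chi$ runs over the characters of $M$ and each eigenspace $L_\chi$ has dimension one over $L^M$. Each $L_\chi$ is $H$-stable, because $M$ is central.

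Let $I$ be the largest Hopf ideal acting by zero on $L^M$. It contains $(kM)^+H$, which has codimension $\dim H/|M|$. Let $\pi:H\to H/I$ be the projection, and put
\[
E=\{h\in H:\ (\id\otimes\pi)\Delta(h)=h\otimes1\}.
\]
This is a subalgebra with $\Delta(E)\subset H\otimes E$. It is the annihilator of $H^*\bigl((H/I)^*\bigr)^+$, so freeness gives $\dim E=\dim H/\dim(H/I)$. It therefore suffices to prove that $\dim E\leq|M|$.

For $h\in E$, $f\in L$ and $f_0\in L^M$, the definition of $E$ gives $h(ff_0)=h(f)f_0$. Hence $h$ acts on $L_\chi$ as multiplication by some $\beta_\chi(h)\in L^M$. The image of the homomorphism $\beta_\chi:E\to L^M$ is a finite-dimensional domain over $k$. So $\beta_\chi$ takes values in $k$.

For a character $\eta$ of $M$, put $h_\eta=(\id\otimes\beta_\eta)\Delta(h)\in H$. If $f\in L_\chi$ and $0\neq f'\in L_\eta$, then
\[
\beta_{\chi\eta}(h)ff'=h(ff')=h_\eta(f)f' .
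\]
Thus $h_\eta$ acts on $L_\chi$ as the scalar $\beta_{\chi\eta}(h)$.

We claim that each $h\in E$ acts on $L_{\chi_1}\otimes\dots\otimes L_{\chi_r}$ as the scalar $\beta_{\chi_1\cdots\chi_r}(h)$. This is clear for $r=1$. Suppose it holds for the last $r-1$ factors, and put $\eta=\chi_2\cdots\chi_r$. Since $\Delta(h)\in H\otimes E$, the element $h$ acts as $h_\eta\otimes\id$, which is the required scalar.

Consequently, an element of $E$ killed by all $\beta_\chi$ acts by zero on every tensor power of $L$, and so is zero. Hence $\dim E\leq|M|$.
\end{proof}

Taking $M=\langle c\rangle$ answers the second and third questions in (b).

\section{A Galois-theoretical Hopf algebra with a semisimple quotient}

We now construct the dual of the required Hopf algebra, as an algebra of affine quantum symmetries of a hyperbola. The notation of Section \ref{sec:family} is no longer in force.

Let $n\geq3$ be odd, let $N=\langle g,h\mid g^2=h^2=(gh)^n=1\rangle$, and let $\theta$ be the automorphism of $N$ which interchanges $g$ and $h$. As an algebra, let $K_0=k[N\times\langle z\rangle]$, where $z$ has order two. Put $e_\pm=(1\pm z)/2$. We give $K_0$ the smash coproduct structure
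\[
\Delta(z)=z\otimes z,\qquad \Delta(\gamma)=\gamma e_+\otimes\gamma+\gamma e_-\otimes\theta(\gamma)\quad(\gamma\in N).
\]
The counit is $1$ on $N$ and on $z$. The antipode is given by $S(\gamma e_+)=\gamma^{-1}e_+$ and $S(\gamma e_-)=\theta(\gamma)^{-1}e_-$. Thus $K_0$ is a non-commutative semisimple Hopf algebra of dimension $4n$.

It is generated by
\[
A=ge_+,\qquad B=he_-,\qquad C=ge_-,\qquad D=he_+ ,
\]
and these elements satisfy
\begin{equation}\label{eq:matrix}
\begin{aligned}
\Delta(A)&=A\otimes A+C\otimes B,&\qquad \Delta(B)&=B\otimes A+D\otimes B,\\
\Delta(C)&=A\otimes C+C\otimes D,&\qquad \Delta(D)&=B\otimes C+D\otimes D .
\end{aligned}
\end{equation}
Put $\delta=AD+BC=gh\,e_++hg\,e_-$. Then $\delta^{-1}=DA+CB=g\delta g$.

\begin{defn}
The algebra $K$ is generated by $K_0$ and two elements $X,Y$, with relations
\begin{equation}\label{eq:K}
\begin{gathered}
zX=-Xz,\qquad zY=-Yz,\qquad gXg=hXh=-Y,\\
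XY=1-\delta,\qquad YX=1-\delta^{-1},\qquad X^2+Y^2=0 .
\end{gathered}
\end{equation}
\end{defn}

\begin{lem}\label{lem:dimK}
The algebra $K$ has dimension $16n$, and the map $K_0\to K$ is injective.
\end{lem}

\begin{proof}
The group $N\times\langle z\rangle$ normalizes the span of $X$ and $Y$, and $X^3=-XY^2=-(1-\delta)Y$. So $K$ is spanned over $K_0$ by $1,X,Y,X^2$, and $\dim K\leq16n$.

The quotient $K/(gh-1)$ is the skew group algebra of $(\mathbb{Z}/2)^2$ over $k[X,Y]/(XY,X^2+Y^2)$. It has dimension $16$.

Next let $\eta^{2n}=1$ and $\eta^2\neq1$, and put $\kappa=\eta-\eta^{-1}$. We define a module $W_\eta$ with basis $p_+,p_-,p'_+,p'_-$. The element $z$ acts by $1$ on $p_\pm$ and by $-1$ on $p'_\pm$. The element $gh$ acts by $\eta^{\pm2}$ on $p_\pm$ and $p'_\pm$, and $g$ interchanges the subscripts. Finally, $Y=-gXg$ and
\[
Xp_+=p'_+,\qquad Xp'_+=\kappa p_+,\qquad Xp_-=\eta p'_-,\qquad Xp'_-=-\eta^{-1}\kappa p_- .
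\]
Since $X$ commutes with $gh$, we have $hXh=gXg$. The operator $XY$ acts by $-\eta\kappa=1-\eta^2$ on $p_+,p'_-$ and by $\eta^{-1}\kappa=1-\eta^{-2}$ on $p'_+,p_-$. So $XY=1-\delta$, and conjugation by $g$ gives $YX=1-\delta^{-1}$. The operator $X^2$ acts by $\pm\kappa$ on $p_\pm,p'_\pm$, so $Y^2=gX^2g=-X^2$. Thus \eqref{eq:K} holds.

As $n$ is odd, $W_\eta$ is the sum of two non-isomorphic simple $K_0$-modules. The operator $X$ interchanges them, so $W_\eta$ is simple. The joint eigenvalues of $gh$ and $X^2$ determine the pair $\{\eta,\eta^{-1}\}$. This gives $n-1$ pairwise non-isomorphic simple modules of dimension $4$, on each of which $gh-1$ is invertible. Therefore $K$ maps onto $K/(gh-1)\times M_4(k)^{n-1}$, which has dimension $16n$.

Every irreducible representation of $N\times\langle z\rangle$ occurs in $K/(gh-1)$ or in some $W_\eta$. Hence $K_0$ embeds in $K$.
\end{proof}

The relations \eqref{eq:K} have the following meaning. We use it to define the coproduct, as in Manin's construction of universal coactions \cite{Ma}.

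\begin{lem}\label{lem:universal}
Let $R$ be an algebra with a homomorphism $K_0\to R$, and let $X,Y\in R$. In $R[y,y^{-1}]$, put
\[
\xi=yA+y^{-1}B+X,\qquad \xi'=yC+y^{-1}D+Y .
\]
Then \eqref{eq:K} holds if and only if $\xi\xi'=\xi'\xi=1$ and $\xi^2+\xi'^2=y^2+y^{-2}$.
\end{lem}

\begin{proof}
Compare the coefficients of the powers of $y$. Those of $y^{\pm2}$ agree by the definition of $A,B,C,D$. The constant terms give the second line of \eqref{eq:K}. The coefficients of $y^{\pm1}$ in $\xi\xi'$ and $\xi'\xi$ give
\begin{equation}\label{eq:linear}
AY+XC=CX+YA=BY+XD=DX+YB=0,
\end{equation}
and those in $\xi^2+\xi'^2$ give
\begin{equation}\label{eq:linear2}
AX+XA+CY+YC=BX+XB+DY+YD=0 .
\end{equation}

Assume the first line of \eqref{eq:K}. Then $AY=ge_+Y=gYe_-=-Xge_-=-XC$. In the same way one obtains the rest of \eqref{eq:linear}, as well as $AX=-YC$, $CY=-XA$, $BX=-YD$ and $DY=-XB$. These imply \eqref{eq:linear2}.

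Conversely, assume \eqref{eq:linear}. Multiply its four equations on the left by $e_-$, $e_+$, $e_+$, $e_-$ respectively. We get $e_\pm Xe_\pm=e_\pm Ye_\pm=0$, so $X$ and $Y$ anticommute with $z$. The first two equations now say that $e_\pm(gXg+Y)=0$, and the last two that $e_\pm(hXh+Y)=0$.
\end{proof}

By Lemma \ref{lem:universal}, there is an algebra homomorphism $\rho:k[y,y^{-1}]\to k[y,y^{-1}]\otimes K$ with
\[
\rho(y)=y\otimes A+y^{-1}\otimes B+1\otimes X,\qquad \rho(y^{-1})=y\otimes C+y^{-1}\otimes D+1\otimes Y,
\]
and it fixes $y^2+y^{-2}$.

\begin{prop}\label{prop:K}
The algebra $K$ is a Hopf algebra containing $K_0$ as a Hopf subalgebra, with
\[
\Delta(X)=X\otimes A+Y\otimes B+1\otimes X,\qquad \Delta(Y)=X\otimes C+Y\otimes D+1\otimes Y .
\]
The map $\rho$ makes $k[y,y^{-1}]$ a $K$-comodule algebra.
\end{prop}

\begin{proof}
The map $(\rho\otimes\id)\rho$ is an algebra homomorphism fixing $y^2+y^{-2}$. By \eqref{eq:matrix}, it sends $y$ to
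\[
y\otimes\Delta(A)+y^{-1}\otimes\Delta(B)+1\otimes\Delta(X),
\]
and similarly for $y^{-1}$. Lemma \ref{lem:universal}, applied to $R=K\otimes K$, shows that $\Delta$ extends to an algebra homomorphism on $K$. The counit of $K_0$ extends by $X,Y\mapsto0$. The coalgebra axioms hold on the generators, since these are the matrix coefficients of $\rho$ on the span of $1,y,y^{-1}$. So $K$ is a bialgebra and $\rho$ is a coaction.

The filtration of $K$ by degree in $X,Y$ is a coalgebra filtration with initial term $K_0$. Hence $K_0$ contains the coradical of $K$ \cite[Lemma 5.3.4]{Mo}. A map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is \cite[Lemma 5.2.10]{Mo}. Since $K_0$ has an antipode, so does $K$.
\end{proof}

\begin{thm}\label{thm:b}
For every odd $n\geq3$, the Hopf algebra $H=K^*$, of dimension $16n$, acts inner faithfully on $k(y)$. Its Hopf quotient $K_0^*$, of dimension $4n$, is not Galois-theoretical.
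\end{thm}

\begin{proof}
The coaction $\rho$ gives an action of $H$ on $k[y,y^{-1}]$. If a Hopf ideal $I$ acts by zero, then the Hopf subalgebra $I^\perp\subset K$ contains $A,B,C,D,X,Y$. These elements generate $K$, so $I=0$. The action extends to the field of fractions by \cite[Lemma 3.1]{EW1}.

The inclusion $K_0\subset K$ gives a surjection of Hopf algebras $H\to K_0^*$. Since $K_0$ is semisimple, so is $K_0^*$ \cite{LR}. Since $K_0$ is not commutative, $K_0^*$ is not a group algebra. By \cite[Theorem 1.3]{EW0}, it cannot act inner faithfully on a field.
\end{proof}

\begin{rem}
The coradical of $K$ is exactly $K_0$, so $K_0^*=H/\operatorname{Rad}(H)$. By \cite[Proposition 3.4(d)]{EW1}, if the coradical of a Galois-theoretical Hopf algebra is a Hopf subalgebra, then it is a group algebra. Theorem \ref{thm:b} shows that the corresponding statement for the quotient by the radical is false.
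\end{rem}

\section{Further questions}

Theorems \ref{thm:a}, \ref{thm:central} and \ref{thm:b} answer \cite[Question 3.5]{EW1} as it was posed. The following more restricted versions are not decided by our results.

\begin{ques}
Is $\Gamma\ltimes H$ Galois-theoretical whenever $H$ is Galois-theoretical and $\Gamma$ has odd order?
\end{ques}

\begin{ques}
Is every Hopf quotient of a pointed Galois-theoretical Hopf algebra Galois-theoretical?
\end{ques}

\begin{ques}
Does Theorem \ref{thm:central} remain true if $kM$ is replaced by an arbitrary normal Hopf subalgebra?
\end{ques}

\end{document}
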